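# Exact Hausdorff gauges for measures with arithmetically restricted spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayoush, Stolyarov and Wojciechowski proved a lower bound $d$ for the Hausdorff dimension of non-negative measures on the circle whose frequencies have their last non-zero base-$q$ digit in a given set. We replace this bound by a necessary and sufficient condition on a gauge $\phi$ for all such measures to be absolutely continuous with respect to $\mathcal H^\phi$. There are three regimes, and all occur in base 10. The critical correction to $r^d$ is a constant, a power of $\log(1/r)$, or a factor governed by Kolmogorov's integral test. We also weaken the vanishing of the forbidden Fourier coefficients to a one-sided energy condition with optimal exponent, and we prove a sharp extension to complex measures.

## 1. Introduction

Fix an integer $q\ge2$ and put $\mathbb T=\mathbb R/\mathbb Z$. Let $B\subsetneq\mathbb Z_q\setminus\{0\}$, and let $F=\mathbb Z_q\setminus(B\cup\{0\})$ be the set of forbidden residues. We identify $\mathbb Z_q$ with $\{0,\dots,q-1\}$. Let $M_B$ be the space of finite complex measures on $\mathbb T$ such that
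$$\hat\mu\big(q^k(m+ql)\big)=0\qquad(k\ge0,\ m\in F,\ l\in\mathbb Z),$$
and let $M_B^+$ be the set of its non-negative elements. Since $M_B^+=M^+_{B\cap(-B)}$, we assume throughout that $B=-B$.

For $p\in\mathbb C^q$ write $\hat p(m)=\sum_jp_je^{-2\pi imj/q}$. Let $K$ be the polytope of probability vectors with $\hat p|_F=0$, and put
$$H(p)=-\sum_jp_j\log p_j,\qquad h=\min_KH,\qquad d=\frac h{\log q}.$$

### Known results

The main estimate of Ayoush, Stolyarov and Wojciechowski [1, Theorem 2.8] is
$$\dim_H\mu\ge d\qquad\text{for all }\mu\in M_B^+. \tag{1}$$
Here $\dim_H$ is the lower Hausdorff dimension, and in their notation $d=1+\kappa'(1)/\log q$. They deduce in [1, Theorem 1.3] that $\dim_H\mu\ge1-\log|G|/\log q$ if $B\subset G\setminus\{0\}$ for a subgroup $G$, with a gain of some $\delta>0$ if the inclusion is proper. They also show that this fails for complex measures [1, Remark 3.1].

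The underlying martingale and Frostman-type methods are developed in [2, 3, 4]. To my knowledge, (1) remains the best result for $M_B^+$. For an individual Bernoulli, self-similar or Gibbs measure, comparisons with Hausdorff measures at the iterated-logarithm scale are well known [5, 6, 7]. Those results use independence or mixing, which a general element of $M_B^+$ does not have.

The number $d$ in (1) cannot be increased. Indeed, by Lemma 2 below, independent digits distributed according to a minimizer of $H$ give a measure in $M_B^+$, and its dimension is $d$. However, (1) says nothing about sets of dimension exactly $d$, it requires exact vanishing of Fourier coefficients, and it requires positivity. We address all three points.

### New results

A *gauge* is a continuous non-decreasing function $\phi$ on $[0,1]$ that vanishes exactly at $0$. Only its values near $0$ matter. Call $\phi$ *admissible* if every $\mu\in M_B^+$ vanishes on every Borel set of zero $\mathcal H^\phi$-measure. Thus (1) says that $r^s$ is admissible for $0<s<d$. Define $\psi(n)$ by
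$$\phi(q^{-n})=q^{-nd}e^{\psi(n)}=e^{\psi(n)-hn}.$$
Admissibility is governed by two further parameters of $K$:
$$\sigma^2=\max\Big\{\sum_jp_j(h+\log p_j)^2:\ p\in K,\ H(p)=h\Big\},$$
$$\theta=\sup\Big\{s\ge0:\ \max_{p\in K}\Lambda_p(s)\le1\Big\},\qquad\text{where }\Lambda_p(s)=e^{sh}\sum_jp_j^{1+s}.$$

**Theorem A.**

1. If $\sigma=0$ and $\theta=\infty$, then $\phi$ is admissible if and only if $\inf_n\psi(n)>-\infty$.
2. If $\sigma=0$ and $\theta<\infty$, then $\theta>0$, and $\phi$ is admissible if and only if
$$\sum_ne^{-\theta\psi(n)}<\infty .$$
3. Let $\sigma>0$, and suppose that $t_n=\psi(n)/(\sigma\sqrt n)$ is eventually positive and non-decreasing. Then $\phi$ is admissible if and only if
$$\sum_n\frac{t_n}{n}\,e^{-t_n^2/2}<\infty .$$

In each case, if the condition fails, some probability measure in $M_B^+$ is carried by an $\mathcal H^\phi$-null set. For $q=10$ the three cases occur for $B=\{5\}$, $B=\{2,5,8\}$ and $B=\{2,8\}$ respectively.

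For example, in case 2 the gauge $r^d(\log\frac1r)^c$ is admissible exactly when $c>1/\theta$. In case 3 the gauge
$$r^d\exp\Big(c\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}\Big)$$
is admissible exactly when $c>\sigma\sqrt{2/\log q}$.

Necessity in case 3 is the known behaviour of Bernoulli measures. What is new there is that the same test is sufficient for the whole class. The threshold in case 2 is not detected by Bernoulli measures: in that case all Bernoulli measures in $M_B^+$ are absolutely continuous with respect to $\mathcal H^d$.

Let $Tx=qx \bmod 1$, and write $T\mu$ for the push-forward of $\mu$. The total variation norms $\|T^k\mu\|$ are non-increasing and are at least $|\hat\mu(0)|$.

**Theorem B.** Let $\mu$ be a finite complex measure on $\mathbb T$ such that
$$\sum_{l\ge1}\big|\hat\mu(q^k(m+ql))\big|^2\,l^{\,d-1}<\infty\qquad\text{for each }k\ge0,\ m\in F. \tag{2}$$
If $\phi$ is admissible and $E$ is a Borel set with $\mathcal H^\phi(E)=0$, then
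$$|\mu|(E)\le\|\mu\|-\lim_{k\to\infty}\|T^k\mu\|. \tag{3}$$
In particular, every non-negative $\mu$ satisfying (2) has $\mu\ll\mathcal H^\phi$ and $\dim_H\mu\ge d$.

The exponent $d-1$ in (2) cannot be lowered. If $B\neq\emptyset$, equality in (3) can hold with both sides positive.

No uniformity in $k$ is required in (2). We also record an elementary explicit strengthening of [1, Theorem 1.3].

**Theorem C.** Every $\mu\in M_B^+$ satisfies $\mu(I)\le(q+1)\|\mu\|\,|I|^s$ for all arcs $I$, with either of the following exponents.

1. $s=1-\log(|B|+1)/\log q$. This equals $d$ if and only if $B\cup\{0\}$ is a subgroup.
2. $s=1-\log|G|/\log q+\log2/\log q$, if $B\subsetneq G\setminus\{0\}$ for a subgroup $G$. The gain $\delta=\log2/\log q$ is best possible for every $G$ of even order.

## 2. Preliminaries

Identify $\mathbb T$ with $[0,1)$. Let $x_1,x_2,\dots$ be the base-$q$ digits of $x$, and let $I_n(x)$ be the half-open $q$-adic interval of length $q^{-n}$ containing $x$. For a word $a=a_1\dots a_n$, let $I_a$ be the corresponding interval. The first lemma is standard.

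**Lemma 1.** Let $\mu\ge0$ be finite, and put $D(x)=\limsup_n\mu(I_n(x))/\phi(q^{-n})$.

(a) If $D<\infty$ $\mu$-a.e., then $\mu\ll\mathcal H^\phi$.

(b) $\mathcal H^\phi(\{D=\infty\})=0$.

*Proof.* (a) Let $X_C$ be the set where all the ratios are at most $C$. A set $U$ with $q^{-n}\le\operatorname{diam}U<q^{1-n}$ meets at most $2q+2$ intervals of generation $n$. Hence $\mu(U\cap X_C)\le(2q+2)C\phi(\operatorname{diam}U)$, and so $\mu|_{X_C}\ll\mathcal H^\phi$. Let $C\to\infty$.

(b) Cover the set by the maximal intervals $I$ of generation at least $n_0$ with $\mu(I)>C\phi(|I|)$. They are disjoint, so $\sum\phi(|I|)\le\|\mu\|/C$. Let $n_0,C\to\infty$. ∎

For a measure $\rho$ and a bounded Borel map $w:\mathbb T\to\mathbb C^q$, define the measure $w\otimes\rho$ by
$$\int g\,d(w\otimes\rho)=\int\sum_{j=0}^{q-1}g\Big(\frac{j+y}q\Big)w_j(y)\,d\rho(y).$$
By the Radon–Nikodym theorem, every complex measure $\nu$ has this form with $\rho=T|\nu|$ and $\sum_j|w_j|=1$. We have
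$$\widehat{w\otimes\rho}\,(m+ql)=\int e^{-2\pi ily}\,e^{-2\pi imy/q}\,\widehat{w(y)}(m)\,d\rho(y).$$
A measure is determined by its Fourier coefficients, so
$$\widehat{w\otimes\rho}=0\text{ on }m+q\mathbb Z\iff\widehat{w(y)}(m)=0\text{ for }\rho\text{-a.e. }y. \tag{4}$$

Put $\mathcal F_k=\sigma(x_{k+1},x_{k+2},\dots)$. The next lemma is a probabilistic form of the Gundy–Varopoulos backwards martingale used in [1], together with its converse.

**Lemma 2.** A probability measure $\mu$ belongs to $M_B^+$ if and only if, for every $k\geq1$, the conditional law of $x_k$ given $\mathcal F_k$ lies in $K$ almost surely. Moreover, for any random digit sequence with this property, the law of $\sum_k x_kq^{-k}$ belongs to $M_B^+$.

*Proof.* The conditional law is $w(T^kx)$, where $T^{k-1}\mu=w\otimes T^k\mu$. Since $\widehat{T^{k-1}\mu}(n)=\hat\mu(q^{k-1}n)$, the first assertion follows from (4).

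If $p\in K$, then $\hat p(m)=0$ for some $m$, so $p_j\le1/2$ for all $j$. A random sequence as in the second assertion is therefore almost surely not eventually equal to $q-1$. Hence it is the digit sequence of its sum. ∎

Let $\mu\in M_B^+$ be a probability measure. Write the conditional laws as $p^{(k)}(T^kx)$, with Borel maps $p^{(k)}:\mathbb T\to K$, and set
$$Y_k=h+\log p^{(k)}_{x_k}(T^kx),\qquad S_n=Y_1+\dots+Y_n .$$
The variable $Y_k$ is almost surely finite and is $\mathcal F_{k-1}$-measurable. Let $P_n(a\mid y)$ be the conditional probability that $x_1\dots x_n=a$ given $T^nx=y$. It is the product of $n$ one-step conditional probabilities, and
$$\mu(I_a)=\int P_n(a\mid y)\,dT^n\mu(y),\qquad P_n(x_1\dots x_n\mid T^nx)=e^{S_n-hn}. \tag{5}$$
Conditioning on $T^nx$ gives $\int\mu(I_n(x))\,e^{hn-S_n}\,d\mu\le\sum_a\mu(I_a)=1$. By Markov's inequality and the Borel–Cantelli lemma,
$$\mu(I_n(x))\le n^2e^{S_n-hn}\quad\text{for all large }n,\ \text{for }\mu\text{-a.e. }x. \tag{6}$$

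**Lemma 3.** If $\phi$ is admissible, then $\inf\psi>-\infty$. Consequently $\phi(r)\ge cr^d$ for some $c>0$.

*Proof.* Let $\mu$ have independent digits distributed according to a minimizer of $H$. Then $\mu(I_n(x))/\phi(q^{-n})=e^{S_n-\psi(n)}$, and $S_n$ is a centred random walk with bounded steps. Either $S_n\equiv0$ or the central limit theorem applies, so $\mu(S_n\ge0)\ge1/3$ for large $n$.

Suppose $\psi(n_i)\to-\infty$. The set where $S_{n_i}\ge0$ infinitely often has measure at least $1/3$, and it has measure $1$ if $\sigma=0$. By Lemma 1(b) it is $\mathcal H^\phi$-null. ∎

## 3. Proof of Theorem A when $\sigma=0$

Since $\sigma=0$, each minimizer $u$ of $H$ is uniform on a set of $e^h$ digits, so $\Lambda_u\equiv1$. Every other vertex $v$ of $K$ has $\Lambda_v(0)=1$ and $\Lambda_v'(0)=h-H(v)<0$. The function $\Lambda_p(s)$ is convex in $p$ and convex in $s$, and $K$ has finitely many vertices. It follows that $\theta>0$, and:

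- if $\theta=\infty$, then $p_j\le e^{-h}$ for all $p\in K$ and all $j$;
- if $\theta<\infty$, then $\Lambda_p(\theta)\le1$ on $K$, and some vertex $v$ satisfies $H(v)>h$ and $\Lambda_v(\theta)=1$.

### Case 1

By (5), $\mu(I_n(x))\le e^{-hn}$. Lemma 1(a) gives sufficiency. Lemma 3 and its proof give necessity.

### Case 2: sufficiency

Summing over $a_1$, then over $a_2$, and so on, gives $\sum_aP_n(a\mid y)^{1+\theta}\le e^{-\theta hn}$. By (5) and Jensen's inequality, $\sum_a\mu(I_a)^{1+\theta}\le e^{-\theta hn}$. This is a form of the $L^p$ estimate in [1]. Therefore
$$\int\sum_n\Big(\frac{\mu(I_n(x))}{\phi(q^{-n})}\Big)^\theta d\mu(x)\le\sum_ne^{-\theta\psi(n)}<\infty,$$
and Lemma 1(a) applies.

### Case 2: necessity

Assume $\sum_n e^{-\theta\psi(n)}=\infty$. Fix a minimizer $u$ and a vertex $v$ as above. We shall generate digits from fine scales to coarse scales. We use $v$ until a run of unusually heavy digits appears, and then switch to $u$, which preserves the excess mass.

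Put $\xi(j)=h+\log v_j$ on the support of $v$. Let $W_l$ be the random walk with independent steps $\xi(J)$, where $J$ has law $v$. The steps have negative mean, are at most $h$, and satisfy $\mathbb Ee^{\theta\xi(J)}=1$. We need three classical facts of Cramér–Lundberg type.

- **(W1)** $c_0:=\mathbb P(W_l<0\text{ for all }l\ge1)>0$.
- **(W2)** $\mathbb P(\sup_lW_l\ge b)\le e^{-\theta b}$.
- **(W3)** There are $c_1,C_1>0$ such that for every $b\ge1$, with probability at least $c_1e^{-\theta b}$, the walk reaches $[b,\infty)$ within $C_1b$ steps and is non-negative until then.

Fact (W1) holds for every walk with negative drift. Fact (W2) is the maximal inequality for the martingale $e^{\theta W_l}$.

For (W3), tilt the step law by $e^{\theta\xi}$. The new drift is $2\varepsilon:=\Lambda_v'(\theta)$, which is positive by strict convexity. Hence the event that $W_l>\varepsilon l$ for all $l\geq 1$ has tilted probability $c>0$. It implies the event in (W3) with $C_1=1+1/\varepsilon$. At the hitting time $W\le b+h$, so undoing the tilt gives probability at least $ce^{-\theta(b+h)}$.

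**Construction of one block.** Let an integer $L\ge0$ and a number $\eta>0$ be given. Choose $R\ge1$ with $2q^Le^{-R}\le\eta$, and put $b_n=\max(\psi(n),0)+R$. Then $\sum_n e^{-\theta b_n}=\infty$. The indices with $C_1b_n>n-L$ contribute a finite amount to this sum. So there is a finite set $\mathcal N\subset\{n>L:C_1b_n\le n-L\}$ with
$$1\le\sum_{n\in\mathcal N}e^{-\theta b_n}\le2 .$$

Let $L'=\max\mathcal N$, and let $z_{L+1},\dots,z_{L'}$ be independent with law $v$. Call a pair $(i,n)$ a *hit* if
$$n\in\mathcal N,\qquad L<i\le n,\qquad\sum_{k=i}^n\xi(z_k)\ge b_n .$$
If there is no hit, put $x_k=z_k$ for $L<k\le L'$. Otherwise let $i_*$ be the largest $i$ occurring in a hit. Put $x_k=z_k$ for $k\ge i_*$, and draw $x_k$ independently from $u$ for $L<k<i_*$.

Reading the block downwards from $L'$, we switch from $v$ to $u$ at a stopping time. Hence the conditional law of each $x_k$ given $x_{k+1},\dots,x_{L'}$ is $u$ or $v$.

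**Hits have probability bounded below.** Let $s$ be the probability that there is a hit. For $n\in\mathcal N$ define two events.

- $E_n$ is the event in (W3) for the level $b_n$ and the walk with steps $\xi(z_n),\xi(z_{n-1}),\dots$. Since $C_1b_n\le n-L$, it involves only indices greater than $L$, and it implies a hit.
- $G_n$ is the event that there is no hit $(i,m)$ with $i>n$, and that $\sum_{k=n+1}^m\xi(z_k)<0$ for all $n<m\le L'$.

The event $G_n$ depends only on the $z_k$ with $k>n$, so it is independent of $E_n$. By (W1), $\mathbb P(G_n)\ge c_0-s$.

If $n<m$ both lie in $\mathcal N$, then $G_n\cap E_m=\emptyset$. Indeed, $E_m$ gives a hit $(i,m)$ for which all partial sums from $m$ down to $i$ are non-negative. On $G_n$ we must have $i\le n$. Then $\sum_{k=n+1}^m\xi(z_k)\ge0$, which contradicts $G_n$.

Thus the events $G_n\cap E_n$ are disjoint, and
$$s\ge\sum_{n\in\mathcal N}\mathbb P(G_n)\mathbb P(E_n)\ge c_1(c_0-s).$$
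So $s\ge c_0c_1/(1+c_1)$, whatever $L$ and $\eta$ are.

**Hits lie in a small set.** For $n\in\mathcal N$ define a probability $\pi_n$ on words $a_{L+1}\dots a_n$ as follows. Draw $a_n,a_{n-1},\dots$ from $v$ until the sum of the $\xi(a_k)$ first reaches $[b_n,\infty)$, and draw the remaining digits from $u$. Let $A_n$ be the set of words of positive $\pi_n$-probability for which this level is reached.

By (W2), $\pi_n(A_n)\le e^{-\theta b_n}$. Each word in $A_n$ has $\pi_n$-probability at least $e^{b_n-h(n-L)}\geq e^{b_n-hn}$. Hence
$$|A_n|\le e^{hn-(1+\theta)b_n}.$$
If $(i_*,n)$ is a hit, then $x_{L+1}\dots x_n\in A_n$, by the maximality of $i_*$.

Let $\mathcal J$ be the family of intervals $I_{a_1\dots a_n}$ with $n\in\mathcal N$, $a_{L+1}\dots a_n\in A_n$, and $a_1,\dots,a_L$ arbitrary. A hit forces $x\in\bigcup\mathcal J$, and
$$\sum_{I\in\mathcal J}\phi(|I|)\le q^L\sum_{n\in\mathcal N}e^{\psi(n)-b_n}e^{-\theta b_n}\le2q^Le^{-R}\le\eta .$$

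**Conclusion.** Concatenate independent blocks. Start with $L=0$, use each $L'$ as the next $L$, and take $\eta=2^{-j}$ in the $j$-th block. By Lemma 2 this defines a probability measure $\mu\in M_B^+$. By the second Borel–Cantelli lemma, almost surely infinitely many blocks contain a hit. Thus $\mu$ is carried by $\limsup_j\bigcup\mathcal J_j$. This set is $\mathcal H^\phi$-null because $\sum_j2^{-j}<\infty$. ∎

## 4. Proof of Theorem A when $\sigma>0$

Let $\mu\in M_B^+$ be a probability measure. The sums $S_n$ need not form a martingale, and the conditional variance of $Y_k$ may exceed $\sigma^2$. Nevertheless we obtain a Gaussian maximal bound, including the prefactor that the integral test requires. The proof uses a one-sided form of Lindeberg's replacement method.

**Proposition 4.** There are $C,\lambda_0>0$, depending only on $K$, such that for all $0<\lambda\le\lambda_0$, $a\in\mathbb R$, and integers $N\ge1$, $\Delta\ge0$,
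$$\mu\Big(\max_{N\le n\le N+\Delta}S_n\ge a\Big)\le\frac C{\lambda\sqrt N}\exp\Big(-\lambda a+\frac{\sigma^2\lambda^2N}2+C\lambda^3N+C\lambda^2\Delta\Big).$$

*Proof.* **Step 1: reduction to vertices.** For a vertex $v$ of $K$, let $\xi_v$ take the value $h+\log v_j$ with probability $v_j$. There are constants $A,\gamma>0$ such that $|\xi_v|\le A$ and each vertex satisfies one of the following:
$$\mathbb E\xi_v=0\ \text{ and }\ \mathbb E\xi_v^2\le\sigma^2,\qquad\text{or}\qquad\mathbb E\xi_v\le-\gamma. \tag{7}$$

Let $f\in C^1(\mathbb R)$ be non-negative, non-decreasing and convex. The function $t\mapsto tf(c+\log t)$ is convex on $[0,1]$, because its derivative $(f+f')(c+\log t)$ is non-decreasing. So $p\mapsto\sum_jp_jf(s+h+\log p_j)$ attains its maximum over $K$ at a vertex. For every $\mathcal F_k$-measurable $X$ this gives
$$\mathbb E\big[f(X+Y_k)\mid\mathcal F_k\big]\le f^*(X),\qquad\text{where }f^*(s):=\max_v\mathbb Ef(s+\xi_v). \tag{8}$$

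**Step 2: the maximum.** For $N\le k\le N+\Delta$ put $Q_k=\max_{k\le n\le N+\Delta}(S_n-S_k)$. Then $Q_k\ge0$ is $\mathcal F_k$-measurable, $Q_{N+\Delta}=0$, and $Q_{k-1}=(Q_k+Y_k)_+$.

Take $f(s)=\cosh(\lambda s_+)$. Since $\mathbb E\xi_v\le0$, for $s\ge0$ and $\lambda\le 1$ we have
$$\mathbb Ef(s+\xi_v)\le\cosh(\lambda s)\,\mathbb E\cosh(\lambda\xi_v)+\sinh(\lambda s)\,\mathbb E\sinh(\lambda\xi_v)\le(1+C\lambda^2)\cosh(\lambda s).$$
Iterating (8) gives
$$\mathbb Ee^{\lambda Q_N}\le2\,\mathbb E\cosh(\lambda Q_N)\le2e^{C\lambda^2\Delta}. \tag{9}$$

**Step 3: Gaussian comparison.** Let $Z$ be a standard normal variable. Put $\sigma_1^2=\sigma^2\big(1+(2A+4\sigma+1)\lambda\big)$ and
$$f_0(s)=\log(1+e^{2\lambda s}),\qquad f_k(s)=\mathbb Ef_0(s+\sigma_1\sqrt k\,Z).$$
Direct differentiation shows that $f=f_0$ satisfies
$$0<f''\le2\lambda f',\qquad|f'''|\le2\lambda f''.$$
These inequalities are preserved under averaging translates, so they hold for every $f=f_k$. The second one implies
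$$e^{-2\lambda|y|}\le f''(s+y)/f''(s)\le e^{2\lambda|y|}.$$

By Taylor's formula, for small $\lambda$,
$$\mathbb Ef(s+\xi_v)\le f(s)+f'(s)\,\mathbb E\xi_v+\tfrac12e^{2\lambda A}f''(s)\,\mathbb E\xi_v^2\le f(s)+\tfrac12e^{2\lambda A}\sigma^2f''(s).$$
The last inequality is immediate for vertices of the first kind in (7). For vertices of the second kind, the two derivative terms sum to at most $f'(s)(-\gamma+\lambda e^{2\lambda A}A^2)\le0$.

In the other direction, Taylor's formula and $\mathbb E|Z|^3<2$ give
$$\mathbb Ef(s+\sigma_1Z)\ge f(s)+\tfrac12\sigma_1^2(1-4\lambda\sigma_1)f''(s).$$
For small $\lambda$, the choice of $\sigma_1$ ensures $\sigma_1^2(1-4\lambda\sigma_1)\ge e^{2\lambda A}\sigma^2$. Hence $f_{k-1}^*\le f_k$ for all $k\ge1$.

**Step 4: iteration.** For $0\le k\le N$ let $X_k=Q_N+S_N-S_k-a$. This variable is $\mathcal F_k$-measurable, and $X_{k-1}=X_k+Y_k$. The event to be estimated is $\{X_0\ge0\}$. By (8) and Step 3, $\mathbb Ef_{k-1}(X_{k-1})\le\mathbb Ef_k(X_k)$. Therefore
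$$\mu(X_0\ge0)\,\log2\le\mathbb Ef_0(X_0)\le\mathbb Ef_N(Q_N-a). \tag{10}$$

The density of $\sigma_1\sqrt NZ$ at $y$ is at most $(2\pi\sigma_1^2N)^{-1/2}e^{\lambda^2\sigma_1^2N/2-\lambda y}$. Also $\int_{\mathbb R}e^{-w}\log(1+e^{2w})\,dw<\infty$. Thus
$$f_N(s)\le\frac C{\lambda\sqrt N}\,e^{\lambda s+\lambda^2\sigma_1^2N/2}.$$
Insert this into (10) and use (9). ∎

### Sufficiency

Suppose that the series in case 3 converges. Then $t_n\to\infty$. Replace $t_n$ by $\min(t_n,\log n)$. This preserves monotonicity and convergence of the series, and we still have $\sigma t_n\sqrt n\le\psi(n)$.

Starting from a large $N_0$, put $\tau_j=t_{N_j}\ge1$ and $N_{j+1}=N_j+\lceil N_j/\tau_j^2\rceil$, so that $N_{j+1}\le2N_j$. Since $te^{-t^2/2}$ decreases on $[1,\infty)$,
$$\sum_{N_{j-1}<n\le N_j}\frac{t_n}ne^{-t_n^2/2}\ge\frac{N_{j-1}}{\tau_{j-1}^2}\cdot\frac{\tau_j}{N_j}e^{-\tau_j^2/2}\ge\frac{e^{-\tau_j^2/2}}{2\tau_j}.$$
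Hence $\sum_j\tau_j^{-1}e^{-\tau_j^2/2}<\infty$.

Apply Proposition 4 with
$$N=N_j,\qquad\Delta=N_{j+1}-N_j,\qquad\lambda=\frac{\tau_j}{\sigma\sqrt N},\qquad a=\sigma\tau_j\sqrt N-2\log(2N).$$
Since $\tau_j\le\log N$, we have $\lambda\to0$, and the quantities $\lambda\log(2N)$, $\lambda^3N$ and $\lambda^2\Delta$ are bounded. The probability is therefore $O(\tau_j^{-1}e^{-\tau_j^2/2})$.

By the Borel–Cantelli lemma, almost surely $S_n\le\psi(n)-2\log n$ for all large $n$. By (6), $\mu(I_n(x))\le\phi(q^{-n})$ for all large $n$. Lemma 1(a) gives $\mu\ll\mathcal H^\phi$.

### Necessity

We use Feller's form of the Kolmogorov–Erdős test [8]; see also [9]. Let $S_n$ be the partial sums of bounded, centred, independent and identically distributed variables of variance $\sigma^2>0$. If $t_n\uparrow\infty$ and $\sum_n n^{-1}t_ne^{-t_n^2/2}=\infty$, then almost surely $S_n>\sigma t_n\sqrt n$ infinitely often.

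Suppose the series in case 3 diverges. Let $\mu$ have independent digits distributed according to a minimizer of $H$ that attains $\sigma^2$. Then $\mu(I_n(x))/\phi(q^{-n})=e^{S_n-\psi(n)}$. By Lemma 1(b), it suffices to show that $\limsup_n(S_n-\psi(n))=\infty$ almost surely.

If $t_n$ is bounded, this follows from the law of the iterated logarithm. Otherwise $t_n+1/t_n$ is eventually non-decreasing, and its series also diverges. So $S_n>\psi(n)+\sigma\sqrt n/t_n$ infinitely often. Along these $n$ we have $\sigma t_n\sqrt n<S_n=o(n)$, and hence $\sqrt n/t_n\to\infty$. ∎

## 5. Proof of Theorem B

We first approximate the variation of a complex measure in $M_B$ by an element of $M_B^+$.

**Lemma 5.** For every $\nu\in M_B$ there is $\omega\in M_B^+$ with
$$\big\||\nu|-\omega\big\|\le2q\Big(\|\nu\|-\lim_k\|T^k\nu\|\Big).$$

*Proof.* First let $w\in\mathbb C^q$ satisfy $\hat w|_F=0$ and $\sum_j|w_j|=1$. Put $\delta=1-|\sum_j w_j|$. Let $\zeta$ be the phase of $\sum_j w_j$, with $\zeta=1$ if the sum vanishes, and put $r_j=\operatorname{Re}(\bar\zeta w_j)$.

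Since $F=-F$, we have $\hat r|_F=0$. The numbers $|w_j|-r_j$ are non-negative and sum to $\delta$, so $r_j+\delta\ge|w_j|$. Therefore
$$p_j=\frac{r_j+\delta}{1+(q-1)\delta}$$
defines an element of $K$. The vector $(r_j+\delta)_j$ is at $\ell^1$-distance $(q-1)\delta$ from both $p$ and $(|w_j|)_j$. Hence $\sum_j\big|p_j-|w_j|\big|\le2(q-1)\delta$.

Now put $\nu_k=T^k\nu$ and $\varepsilon_k=\|\nu_{k-1}\|-\|\nu_k\|$. Write $\nu_{k-1}=w\otimes\rho$ with $\rho=T|\nu_{k-1}|$. By (4), the construction above applies to $w(y)$ for $\rho$-a.e. $y$. It gives a function $\delta(y)$ and a Borel map $p:\mathbb T\to K$, which we take to be the uniform vector on the exceptional set. We have
$$|\nu_{k-1}|=|w|\otimes\rho,\qquad|\nu_k|=(1-\delta)\rho,\qquad\int\delta\,d\rho=\varepsilon_k.$$

Define $R_k\tau=p\otimes\tau$ for measures $\tau$. The operator $R_k$ is a positive contraction, $TR_k$ is the identity, and $\widehat{R_k\tau}$ vanishes on $F+q\mathbb Z$. Moreover,
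$$\big\|R_k|\nu_k|-|\nu_{k-1}|\big\|\le\big\||\nu_k|-\rho\big\|+\big\|(p-|w|)\otimes\rho\big\|\le2q\,\varepsilon_k .$$
So $\omega_n=R_1\cdots R_n|\nu_n|$ converges in norm to some $\omega\ge0$, with $\||\nu|-\omega\|\le2q\sum_k\varepsilon_k$.

For $k<n$ we have $T^k\omega_n=R_{k+1}\cdots R_n|\nu_n|$, so $\hat\omega_n$ vanishes on $q^k(F+q\mathbb Z)$. Hence $\omega\in M_B^+$. ∎

The next lemma combines the energy method with the peak-function proof of the F. and M. Riesz theorem.

**Lemma 6.** Let $0<d\le1$, and let $\nu$ be a complex measure with $\sum_{n\ge1}|\hat\nu(n)|^2n^{d-1}<\infty$. Then $|\nu|\ll\mathcal H^d$.

*Proof.* By regularity it suffices to prove $\nu(E)=0$ for compact $E$ with $\mathcal H^d(E)=0$. We use the standard equivalence
$$\|g\|_*^2:=\sum_n(1+|n|)^{1-d}|\hat g(n)|^2\asymp\|g\|_2^2+\iint\frac{|g(x)-g(y)|^2}{\operatorname{dist}(x,y)^{2-d}}\,dx\,dy, \tag{11}$$
where the double integral is omitted if $d=1$.

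Given a small $\varepsilon>0$, cover $E$ by finitely many arcs $J_i$ that meet $E$ and satisfy $\sum_i|J_i|^d\le\varepsilon^4$. Let $\chi_i$ be the trapezoidal function equal to $1$ on $J_i$ and to $0$ outside $3J_i$. By scaling, $\|\chi_i\|_*^2\lesssim|J_i|^d$. Put $f=\varepsilon^{-1}\max_i\chi_i$. The inequality $|\max a_i-\max b_i|^2\le\sum|a_i-b_i|^2$ and (11) give $\|f\|_*\lesssim\varepsilon$.

Let $\tilde f$ be the conjugate function, and put $g=1-e^{-f-i\tilde f}$. Then $|g|\le2$, and $\hat g(n)=0$ for $n<0$. Since $f$ is Lipschitz, $g$ is Hölder of every order less than $1$, so its Fourier series converges absolutely. The map $z\mapsto1-e^{-z}$ vanishes at $0$ and is $1$-Lipschitz on $\{\operatorname{Re}z\ge0\}$. Hence (11) gives $\|g\|_*\lesssim\|f+i\tilde f\|_*\lesssim\varepsilon$.

As $\varepsilon\to0$, we have $g\to1$ on $E$. If $x\notin E$, then $f$ eventually vanishes on a fixed neighbourhood of $x$, and $\|f\|_1\to0$. So $\tilde f(x)\to0$ and $g(x)\to0$. By dominated convergence and the Cauchy–Schwarz inequality,
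$$\nu(E)=\lim_{\varepsilon\to0}\int\bar g\,d\nu=\lim_{\varepsilon\to0}\sum_{n\ge0}\overline{\hat g(n)}\,\hat\nu(n)=0.\qquad∎$$

**Proof of (3).** Let $E'$ be the union of the translates of $E$ by all numbers $j/q^k$. This set is $\mathcal H^\phi$-null, and so it is $\mathcal H^d$-null by Lemma 3. Note that $d>0$, since $p_j\le 1/2$ on $K$. Put $\nu=\mu|_{E'}$.

The measure
$$\iota_{k,m}=q^{-k-1}\sum_{j=0}^{q^{k+1}-1}e^{2\pi imj/q}\,\delta_{j/q^{k+1}}$$
has Fourier transform equal to the indicator function of $q^k(m+q\mathbb Z)$. For $m\in F$, hypothesis (2) and Lemma 6 give $|\mu*\iota_{k,m}|(E')=0$. By the translation invariance of $E'$,
$$\nu*\iota_{k,m}=(\mu*\iota_{k,m})|_{E'}=0 .$$
Thus $\nu\in M_B$, and therefore $T^k\nu\in M_B$ for all $k$.

The measure $T^k\nu$ is carried by the Borel set $T^kE'$. This set is $\mathcal H^\phi$-null, because the image of an arc under $T^k$ is covered by $q^k$ arcs of the original length. Since $\phi$ is admissible, every $\omega\in M_B^+$ vanishes on $T^kE'$. Lemma 5, applied to $T^k\nu$, now gives
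$$\|T^k\nu\|\le2q\Big(\|T^k\nu\|-\lim_j\|T^j\nu\|\Big)\longrightarrow0\qquad(k\to\infty).$$
Consequently
$$\lim_k\|T^k\mu\|\le\|\mu-\nu\|=\|\mu\|-|\mu|(E'),$$
which proves (3).

If $\mu\ge0$, the right side of (3) is zero. The gauges $r^s$ with $0<s<d$ are admissible by Theorem A, so $\dim_H\mu\ge d$.

**Sharpness.** Let $0<s<d$. By Frostman's lemma, a compact set of dimension strictly between $s$ and $d$ carries a probability measure with $\sum_{n\ne0}|\hat\mu(n)|^2|n|^{s-1}<\infty$. So $d$ cannot be replaced by $s$ in (2).

For equality in (3), take $\mu=\iota_{0,m}+\omega$ with $m\in B$ and $\omega\in M_B^+$, and let $E=\{j/q:0\le j<q\}$. Here $\iota_{0,m}$ is the counterexample of [1]. Since $T\iota_{0,m}=0$ and $\omega$ has no atoms, both sides of (3) equal $1$. ∎

## 6. Explicit bounds and examples

**Proof of Theorem C.** Let $\beta=\max_{p\in K}\max_jp_j$. By (5), each $q$-adic interval of generation $n$ has measure at most $\beta^n\|\mu\|$. An arc with $q^{-n}\le|I|<q^{1-n}$ meets at most $q+1$ such intervals. So the stated inequality holds whenever $\beta\le q^{-s}$. In that case also $d\geq s$, because $H(p)\ge-\log\max_jp_j$.

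*Part 1.* Fourier inversion gives
$$qp_j=\sum_{m\in B\cup\{0\}}\hat p(m)e^{2\pi imj/q}\le|B|+1,$$
so $\beta\le q^{-s}$. If $d=s$, then a minimizer $p$ attains equality here for some $j$. Then $B\cup\{0\}=\{m:|\hat p(m)|=1\}$, which is a subgroup. Conversely, if $B\cup\{0\}$ is a subgroup, the uniform distribution on its annihilator lies in $K$ and has entropy $s\log q$.

*Part 2.* Every $p\in K$ is constant on the cosets of the annihilator $G^\perp$, and each coset has $q/|G|$ elements. Choose $m\in G\cap F$. The character $j\mapsto e^{-2\pi imj/q}$ is constant on these cosets, and $\hat p(m)=0$. So each coset has mass at most $1/2$, and $\beta\le|G|/(2q)$. If $|G|$ is even, take $B\cup\{0\}$ to be the subgroup of index $2$ in $G$. Then $d=s$ by Part 1. ∎

**The examples in Theorem A.** Let $q=10$.

*$B=\{5\}$.* The polytope $K$ is the segment joining the uniform distributions on the even digits and on the odd digits. So $h=\log5$, $\sigma=0$ and $\theta=\infty$. This is case 1.

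*$B=\{2,8\}$.* Here $10p_j=1+\operatorname{Re}(ce^{2\pi ij/5})$ with $c\in\mathbb C$, and $K$ is a regular pentagon. Its vertices are the translates of
$$v_j=\frac1{10}\Big(1+\frac{\cos(2\pi j/5)}{\cos(\pi/5)}\Big).$$
The vector $10v$ takes the value $\sqrt5$ twice, the value $(5-\sqrt5)/2$ four times, and the value $0$ four times. Thus $h=H(v)=1.7638\ldots$ and $\sigma>0$. This is case 3.

*$B=\{2,5,8\}$.* Here $10p_j=1+b(-1)^j+\operatorname{Re}(ce^{2\pi ij/5})$ with $b\in\mathbb R$ and $c\in\mathbb C$. By the Chinese remainder theorem, $p\ge0$ if and only if $1-|b|+\operatorname{Re}(ce^{2\pi ij/5})\ge0$ for all $j$. Hence $K$ is the convex hull of the two previous polytopes.

Since $H(v)>\log5$, we get $h=\log5$ and $\sigma=0$. Since $\max_jv_j=\sqrt5/10>1/5$, we get $\theta<\infty$. This is case 2, and $\theta\approx6.80$ is the positive root of
$$\frac1{\sqrt5}\Big(\frac{\sqrt5}2\Big)^\theta+\Big(1-\frac1{\sqrt5}\Big)\Big(\frac{5-\sqrt5}4\Big)^\theta=1 .$$

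The sets $\{5\}$ and $\{2,5,8\}$ therefore have the same optimal dimension $d=\log_{10}5$. For the first, every measure in $M_B^+$ is absolutely continuous with respect to $\mathcal H^d$. For the second, some measure in $M_B^+$ is singular even with respect to the Hausdorff measure with the larger gauge $r^d(\log\frac1r)^{1/\theta}$.
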